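\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{known}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{On the Hardy constant of planar domains\\ of bounded boundary rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hardy constant $H(\Omega)$ of a planar domain is the largest $c$ such that
\[
\int_\Omega|\nabla u|^2dx\ge c\int_\Omega\frac{u^2}{\dist(x,\partial\Omega)^2}\,dx,\qquad u\in C_c^\infty(\Omega).
\]
We prove that, for $\pi<\beta\le2\pi$, the sector of angle $\beta$ has the least Hardy constant among all simply connected domains whose boundary turns in the concave direction by at most $\beta-\pi$ in total. This removes the angle restrictions from two theorems of Barbatis and Tertikas. It gives the Hardy constant of every polygon with one non-convex angle and of the exterior of every unbounded convex set. We also show that the infimum $H^*$ of $H(\Omega)$ over all simply connected domains is strictly smaller than the constant of the slit plane and strictly larger than Ancona's bound $1/16$.
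\end{abstract}

\section{Introduction}

For a domain $\Omega\subsetneq\R^N$ let $d(x)=\dist(x,\partial\Omega)$. The Hardy constant $H(\Omega)$ is the largest $c$ for which
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^2dx\ge c\int_\Omega\frac{u^2}{d^2}\,dx,\qquad\text{for all }u\in C_c^\infty(\Omega).
\end{equation}
By the classical inequality of Hardy it equals $1/4$ for a half-space. Inequality \eqref{hardy} also holds with $c=1/4$ for convex and weakly mean convex domains \cite{BFT}, and under an exterior ball condition with large radius \cite{Av}. For other domains few exact values are known.

From now on $N=2$. Ancona \cite{An} deduced from Koebe's theorem that $H(\Omega)\ge1/16$ if $\Omega$ is simply connected. Laptev and Sobolev \cite{LS} raised this bound to $\pi^2/4\beta^2$ when every boundary point is the vertex of a sector of angle $\beta$ containing $\Omega$. The sector itself,
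\[
\Lambda_\beta=\{re^{i\theta}: r>0,\ 0<\theta<\beta\},\qquad \pi<\beta\le2\pi,
\]
was treated by Davies \cite{Da}. Its Hardy constant $c_\beta$ equals $1/4$ up to a critical angle $\beta_{cr}\approx1.546\pi$, and then decreases strictly to $c_{2\pi}\approx0.2054$. Barbatis and Tertikas \cite{BT1} showed that for $\beta\ge\beta_{cr}$ it is determined by
\[
\sqrt{c_\beta}\,\tan\Big(\sqrt{c_\beta}\,\frac{\beta-\pi}{2}\Big)
=2\Bigg(\frac{\Gamma\big(\frac{3+\sqrt{1-4c_\beta}}{4}\big)}{\Gamma\big(\frac{1+\sqrt{1-4c_\beta}}{4}\big)}\Bigg)^2 ,
\]
and that a quadrilateral with non-convex angle $\beta$ has Hardy constant $c_\beta$. The work closest to ours is their sequel \cite{BT2}, whose main result is the following.

\begin{known}[\cite{BT2}]
Let $K$ be a bounded convex set containing the vertex of $\Lambda_\beta$ in its interior. If the two interior angles at which $\partial K$ meets $\partial\Lambda_\beta$ are at most $\min\{\gamma^*_\beta,(3\pi-\beta)/2\}$, then $H(K\cap\Lambda_\beta)=c_\beta$.
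\end{known}

Here $\gamma_\beta^*$ ranges from about $0.867\pi$ down to about $0.673\pi$. The same paper treats polygons with one non-convex angle, under the same restriction. It also treats the domain $E_{\beta,\gamma}$ bounded by a segment and two halflines which meet it at interior angles $\beta$ and $\gamma$. When both angles are non-convex, it shows that $H(E_{\beta,\gamma})=c_{\beta+\gamma-\pi}$ under an upper bound on $|\beta-\gamma|$. See \cite{Ba} for a recent survey.

We show that none of these restrictions is needed, and that the number of non-convex angles plays no role. Put $b=\beta/\pi$ and let $\D$ be the unit disc. Following Paatero \cite{Pa}, a domain $\Omega$ has \emph{boundary rotation at most $2\beta$} if $\Omega=F(\D)$ for a conformal map $F$ with
\begin{equation}\label{paatero}
\log\frac{F'(\zeta)}{F'(0)}=(b-1)\int\log(1-\zeta e^{-ip})\,d\nu(p)-(b+1)\int\log(1-\zeta e^{-iq})\,d\mu(q),
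\end{equation}
where $\nu$ and $\mu$ are probability measures on $\R/2\pi\mathbb Z$. Geometrically, the boundary turns in the concave direction by at most $\beta-\pi$ in total. By the Schwarz--Christoffel formula, a simply connected polygon with interior angles $\beta_j$ has this property when
\begin{equation}\label{angles}
\sum_j(\beta_j-\pi)_+\le\beta-\pi .
\end{equation}
The same is true of the exterior of an unbounded convex polygon. For a smooth Jordan domain the condition says that the negative part of the curvature has integral at most $\beta-\pi$. Our main result is

\begin{theorem}\label{thm1}
Let $\pi<\beta\le2\pi$. If $\Omega$ has boundary rotation at most $2\beta$, then $H(\Omega)\ge c_\beta$.
\end{theorem}

The sector $\Lambda_\beta$ gives equality for every $\beta$. In particular \eqref{hardy} holds with $c=1/4$ whenever the total concave turning is at most $\beta_{cr}-\pi\approx0.546\pi$, and this threshold is optimal. Theorem \ref{thm1} yields the following exact values.

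\begin{theorem}\label{thm2}
Let $\pi<\beta\le2\pi$. Then $H(\Omega)=c_\beta$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\Omega=K\cap\Lambda_\beta$, where $K$ is any open convex set containing the vertex of $\Lambda_\beta$;
\item[\rm(ii)] $\Omega$ is a polygon with exactly one non-convex angle, of size $\beta$;
\item[\rm(iii)] $\Omega=\R^2\setminus C$, where $C$ is an unbounded closed convex set which contains no line and whose recession cone has aperture $2\pi-\beta$.
\end{enumerate}
\end{theorem}

Part (iii) gives $H(E_{\beta,\gamma})=c_{\beta+\gamma-\pi}$ for all $\beta,\gamma>\pi$ with $\beta+\gamma\le3\pi$. It also shows that the exterior of a parabola has Hardy constant $c_{2\pi}$.

It is natural to ask whether $H(\Omega)\ge c_{2\pi}$ for every simply connected $\Omega$. Let $H^*$ be the infimum of $H(\Omega)$ over such domains. The bounds recorded in \cite[Problem 1]{Ba} are $1/16\le H^*\le c_{2\pi}$. We prove that neither is sharp.

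\begin{theorem}\label{thm3}
{\rm(i)} There is $\chi\in C_c^\infty(1,2)$ such that, for all small $\eps>0$, the domain
\[
\Omega_\eps=\R^2\setminus\{(x,\eps\chi(x)):x\ge0\}
\]
has $H(\Omega_\eps)<c_{2\pi}$.

{\rm(ii)} Every simply connected domain $\Omega\subsetneq\R^2$ has $H(\Omega)\ge0.064$.
\end{theorem}

The concave turning of $\partial\Omega_\eps$ is $\pi+O(\eps)$. So $4\pi$ is exactly the largest boundary rotation that guarantees $H(\Omega)\ge c_{2\pi}$. The gain over $1/16=0.0625$ in (ii) is small, and we do not determine $H^*$.

The proofs in \cite{BT1,BT2} glue supersolutions along an equidistance curve. We argue differently. The exterior of an unbounded convex polygon is handled by a rearrangement along the level curves of $d$. A general $F'$ is a geometric mean of derivatives of maps onto such exteriors, and we prove that the distance to the boundary dominates the corresponding geometric mean of distances. This estimate takes the place of Koebe's theorem in the conformal transplantation of \cite{An,LS}. The known covering theorem for the class \eqref{paatero}, due to Pinchuk \cite{Pi}, would only give $\pi^2/4\beta^2$.

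Section \ref{sec:aux} contains the auxiliary results. The three theorems are proved in Sections \ref{sec:thm1}--\ref{sec:thm3}.

\section{Auxiliary results}\label{sec:aux}

Let $\pi<\beta\le2\pi$. On $\Lambda_\beta$ we have $d^{-2}=r^{-2}V(\theta)$, where $V$ is symmetric about $\beta/2$, $V=1/\sin^2\theta$ on $(0,\pi/2]$ and $V=1$ on $[\pi/2,\beta/2]$. By \cite{Da} and \cite[Lemmas 2 and 3]{BT1}, the equation
\begin{equation}\label{ode}
-\psi''=c_\beta V\psi,\qquad 0<\theta<\beta,
\end{equation}
has a positive solution symmetric about $\beta/2$. For $\beta>\beta_{cr}$ this solution belongs to $H_0^1(0,\beta)$.

\begin{lemma}\label{lem:A}
Let $T=\beta-\pi$. There is a non-negative function $A\in C^1[0,\infty)$ such that
\[
A(0)=0,\qquad A'(\xi)=c_\beta+\frac{A(\xi)^2}{4+(\xi-T)_+^2}.
\]
\end{lemma}

\begin{proof}
The function $f=\psi'/\psi$ satisfies $-f'=f^2+c_\beta V$ and $f(\beta/2)=0$. Put $A(\xi)=2f(\theta)$, where $\xi=\beta-2\theta$ for $\pi/2\le\theta\le\beta/2$ and $\xi=T+2\cot\theta$ for $0<\theta\le\pi/2$. In both ranges $d\xi/d\theta=-2V$ and $4+(\xi-T)_+^2=4V$. The equation follows, and it implies $A\ge0$.
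\end{proof}

For a conformal map $F$ on $\D$ we write $\delta_F(\zeta)=\dist(F(\zeta),\partial F(\D))$. We use three classical facts; see \cite{Du} for the first two and \cite[Theorem 2.1]{Br} for the third.
\begin{itemize}
\item By the Schwarz lemma and Koebe's theorem,
\begin{equation}\label{koebe}
\delta_F(\zeta)\le(1-|\zeta|^2)|F'(\zeta)|\le4\delta_F(\zeta).
\end{equation}
\item If conformal maps $F_n$ converge locally uniformly to a conformal map $F$, then $\delta_{F_n}\to\delta_F$ pointwise. This follows from Carath\'eodory's kernel theorem.
\item Every $F$ satisfying \eqref{paatero} with $1<b\le2$ is univalent (Paatero).
\end{itemize}

For the rest of this section we fix $1<b<2$, finitely many distinct points $p_j\in\R/2\pi\mathbb Z$, and numbers $a_j>0$ with $\sum a_j=b-1$. For $q\in\R$ define $F_q$ by
\begin{equation}\label{Fq}
F_q(0)=0,\qquad F_q'(\zeta)=(1-\zeta e^{-iq})^{-b-1}\prod_j(1-\zeta e^{-ip_j})^{a_j}.
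\end{equation}
We pass to the right half-plane by setting
\[
w=\frac{1+\zeta e^{-iq}}{1-\zeta e^{-iq}},\qquad \Phi(w)=F_q(\zeta).
\]
Then $\Phi'(w)=\mathrm{const}\cdot\prod_j(w-iy_j)^{a_j}$ with real $y_j$, the $j$-th factor being absent if $q=p_j$. Thus $F_q$ is a Schwarz--Christoffel map onto the exterior of a closed unbounded convex polygon $C_q$. If $q$ is none of the $p_j$, the exterior angles of $C_q$ add up to $(b-1)\pi$.

Let $P=P(q)$ be the unique point of $C_q$ nearest to $0$. It depends continuously on $q$. Indeed, $|P(q)|=\delta_{F_q}(0)$ is continuous, and if $q_n\to q$ then every limit point of $P(q_n)$ lies in $C_q$, by Hurwitz's theorem.

We first study the preimage of the segment from $P$ to $0$.

\begin{lemma}\label{lem:ray}
Let $q$ be none of the $p_j$. For $0<t\le1$ put
\[
w(t)=\Phi^{-1}((1-t)P),\qquad x(t)=\re w(t),\qquad h(t)=\frac{t\,w'(t)}{x(t)} .
\]
{\rm(i)} We have $\re h\ge1/b$ and $|h|^2\le\re h$. Consequently
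\[
x'>0,\qquad x(t)\le t^{1/b},\qquad|\im h|\le\tfrac12,\qquad|\arg h|\le\tfrac\pi4 .
\]
{\rm(ii)} The function $\tau=\tan\arg h$ satisfies $1\pm\tau(t)\ge t\,(1\pm\tau(1))$.
\end{lemma}

\begin{proof}
(i) Let $Q=(\Phi-P)/\Phi'$ and $N(w)=Q(w)-w/b$. Note that $tw'(t)=Q(w(t))$. On the imaginary axis, away from the points $iy_j$, the vector $\Phi'$ is an outer normal of the convex set $C_q$, and $P\in C_q$. Hence $\re N=\re Q\ge0$ there. Moreover $N=O(|w-iy_j|^{-a_j})$ at $iy_j$, and $N=O(1)$ at infinity. Fix $b-1<\sigma<1$ and apply the minimum principle to
\[
\re\Big(N+\eps(w+1)^\sigma+\eps\sum_j(w-iy_j)^{-\sigma}\Big).
\]
Letting $\eps\downarrow0$ we get $\re N\ge0$ in the half-plane. This gives $\re h\ge1/b$.

Next let $U=\re(1-\Phi/P)$ and $Z=xU_x-U$, where $x=\re w$. Since $P$ is the point of $C_q$ nearest to $0$, we have $U\le0$ on the imaginary axis. So $Z$ is continuous in the closed half-plane, non-negative on its boundary, and $O(|w|^b)$ at infinity. Both $Z$ and $|w|^2$ are annihilated by $\Delta-2x^{-1}\partial_x$. As $b<2$, the minimum principle for $Z+\eps|w|^2$ gives $Z\ge0$. At the point $w(t)$ we have $U=t$ and $U_x=\re(1/w'(t))$. Hence $\re(1/h)\ge1$, that is, $|h|^2\le\re h$.

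The statements on $x$ follow from $tx'/x=\re h$ and $x(1)=1$. The other two follow from $|h-\frac12|\le\frac12$ and $\cos^2\arg h\ge\re h\ge\frac12$.

(ii) Differentiating $\log(tw')=\log Q(w)$ gives $t(\arg h)'=\im Q'(w)=\im N'(w)$. By the Schwarz--Pick lemma and (i),
\[
|N'(w)|\le\frac{\re N(w)}{\re w}=\re h-\frac1b\le\cos^2\arg h-\frac12 .
\]
Therefore $|t\tau'|\le\frac12(1-\tau^2)\le1\pm\tau$, and so $(1\pm\tau(t))/t$ is non-increasing.
\end{proof}

We now let $q$ vary. Since $\Phi'(1)=e^{iq}/2$, we have $h(1)=-2P(q)e^{-iq}$. By Lemma \ref{lem:ray} and continuity we may therefore write, for all $q$,
\[
P(q)=-\tfrac12e^{-s(q)+i\omega(q)},\qquad\omega(q)=q+\eta(q),
\]
where $s$ and $\eta$ are continuous, $2\pi$-periodic and satisfy
\begin{equation}\label{range}
|\eta|\le\frac\pi4,\qquad-\log\cos\eta\le s\le\log2 .
\end{equation}

\begin{lemma}\label{lem:der}
The functions $s$ and $\omega$ are Lipschitz, and almost everywhere
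\begin{equation}\label{der}
|s'|\le\frac12,\qquad\omega'\pm s'\ge\frac3{10}(1\pm\tan\eta).
\end{equation}
\end{lemma}

\begin{proof}
Consider an open interval of values of $q$ containing no $p_j$. On it the vertices of $C_q$ are real-analytic functions of $q$, and so are the feet of the perpendiculars from $0$ to the lines of the sides. At each $q$ the continuous function $P$ equals one of these finitely many functions. So, off a discrete set, it coincides locally with one of them.

Fix such a $q$ and let $\zeta_0\in\partial\D$ be the point with $F_q(\zeta_0)=P$. By \eqref{Fq},
\begin{equation}\label{var}
\partial_q\log F_q'(\zeta)=i\,\frac{b+1}2\,(1-w).
\end{equation}
Keeping $\zeta_0$ fixed and integrating along the preimage of the segment $[0,P]$, we obtain
\[
\partial_qF_q(\zeta_0)=iPM,\qquad
M=\frac{b+1}2\int_0^1(1-w(t))\,dt=\frac{b+1}2\int_0^1t\,w'(t)\,dt .
\]
If $P$ follows a vertex, then $P'=iPM$, so $s'=\im M$ and $\omega'=\re M$. Suppose that $P$ follows the foot of the perpendicular to a side. The line of that side passes through $F_q(\zeta_0)$, and by \eqref{var} it rotates with speed $(b+1)/2$. Hence $\omega'=(b+1)/2$. Differentiating $|P|=-\re(e^{-i\omega}F_q(\zeta_0))$ gives $|P|'=-|P|\im M$. Since $\re w(t)>0$, in both cases
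\[
s'=\im M,\qquad\re M\le\omega'\le\frac{b+1}2 .
\]
By Lemma \ref{lem:ray}(i),
\[
|\im M|\le\frac{b+1}2\int_0^1x\,|\im h|\,dt\le\frac{b+1}4\int_0^1t^{1/b}dt=\frac b4\le\frac12 .
\]
Also $\int_0^1t^2x'dt=1-2\int_0^1tx\,dt\ge1/(2b+1)$. Since $\tau(1)=\tan\eta$, Lemma \ref{lem:ray}(ii) gives
\[
\re M\pm\im M=\frac{b+1}2\int_0^1t(1\pm\tau)x'\,dt\ge\frac{b+1}{2(2b+1)}(1\pm\tan\eta)\ge\frac3{10}(1\pm\tan\eta).
\]
This proves \eqref{der}. The bounds on $s'$ and $\omega'$ are uniform, and $s,\omega$ are continuous, so they are Lipschitz on $\R$.
\end{proof}

The next lemma says that along the curve $v(q)=e^{s(q)+i\omega(q)}$ an arithmetic mean is dominated by the corresponding geometric mean.

\begin{lemma}\label{lem:mean}
For all $q_1,\dots,q_n\in\R$ and $\mu_1,\dots,\mu_n\ge0$ with $\sum\mu_k=1$,
\[
\Big|\sum_k\mu_kv(q_k)\Big|\le\prod_k|v(q_k)|^{\mu_k}.
\]
\end{lemma}

\begin{proof}
It is enough to prove that
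\begin{equation}\label{two}
\re\frac{v(q_1)}{v(q_0)}\le1+\log\Big|\frac{v(q_1)}{v(q_0)}\Big|,\qquad q_0,q_1\in\R .
\end{equation}
Indeed, as $\omega$ is onto, we can choose $q_0$ such that $\sum\mu_kv(q_k)/v(q_0)$ is real and non-negative. Averaging \eqref{two} and using $1+\log y\le y$ then gives the lemma.

Write $s_i=s(q_i)$ and $\omega_i=\omega(q_i)$, and put $\delta=|s_1-s_0|$, $\Theta=|\omega_1-\omega_0|$. By periodicity we may assume $\Theta\le\pi$. By \eqref{range}, $\delta\le\log2<0.7$. By \eqref{der}, $\omega'\ge|s'|$, so $\Theta\ge\delta$. If $s_1\ge s_0$, then \eqref{two} follows from $e^\delta\cos\Theta\le e^\delta\cos\delta\le1+\delta$.

Suppose now that $s_1<s_0$. We must show that
\begin{equation}\label{goal}
\cos\Theta\le e^\delta(1-\delta).
\end{equation}
Conditions \eqref{range} and \eqref{der} are preserved when $s(q),\omega(q)$ are replaced by $s(-q),-\omega(-q)$. So we may assume $q_1<q_0$. Put $\kappa=2/5$ if $\delta\le0.4$, and $\kappa=1/2$ otherwise.

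\medskip\noindent\textbf{Claim.} $\Theta\ge\delta+\kappa\delta^2$.

\smallskip\noindent\emph{Proof of Claim.} On $[q_1,q_0]$ define
\[
\epsilon=\frac\pi4-\eta,\qquad E=(\omega-\omega_1)-(s-s_1),\qquad z=\epsilon_1+(s-s_1)-E,
\]
where $\epsilon_1=\epsilon(q_1)\ge0$. We have $z'=2s'-\omega'\le1-\omega'=\epsilon'$, hence $z_+\le\epsilon$. By \eqref{der},
\[
E'\ge\frac3{10}(1-\tan\eta)=\frac35\,\frac{\sin\epsilon}{\cos\epsilon+\sin\epsilon}\ge\frac35\,\frac{\epsilon}{1+\epsilon}\ge\frac35\,\frac{z_+}{1+z_+}.
\]
Since $E'\ge0$ and $z'=s'-E'\le\frac12-E'$, it follows that
\[
E'\ge z_+\Big(\frac35-E'\Big)\ge\frac65z_+\Big(\frac12-E'\Big)\ge\frac65z_+z' .
\]
Integrating, we find that $E_0=E(q_0)=\Theta-\delta$ satisfies $E_0\ge\frac35\big[(\epsilon_1+\delta-E_0)_+^2-\epsilon_1^2\big]$. If $E_0<\kappa\delta^2$, this gives
\begin{equation}\label{contra}
\kappa>\frac35(1-\kappa\delta)\Big(1-\kappa\delta+\frac{2\epsilon_1}\delta\Big).
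\end{equation}
For $\delta\le0.4$ the right-hand side is at least $\frac35(0.84)^2>\frac25$, a contradiction.

Let $0.4<\delta<0.7$. By \eqref{range} and the convexity of $-\log\cos$ we have $s_1\ge\frac12\log2-\epsilon_1$. Also $s_1\le\log2-\delta$. Thus $\epsilon_1\ge\delta-0.35$, and the right-hand side of \eqref{contra} is at least
\[
\frac35\Big(1-\frac\delta2\Big)\Big(3-\frac\delta2-\frac{0.7}\delta\Big).
\]
Both brackets are positive and concave on $[0.4,0.7]$, so this expression is least at an endpoint. Its endpoint values are $0.504$ and $0.6435$, which contradicts \eqref{contra}. The claim is proved.

\medskip
By the claim and the inequality $\cos y\le1-y^2/2+y^4/24$,
\[
\frac{2(1-\cos\Theta)}{\delta^2}\ge(1+\kappa\delta)^2-\frac{(1+\kappa\delta)^4}{12}\delta^2\ge
\begin{cases}1+\frac45\delta,&\delta\le0.4,\\[2pt]1+\delta-0.03\,\delta^2,&0.4<\delta<0.7.\end{cases}
\]
Here we used $1.16^4/12<0.16$ and $1.35^4/12<0.28$. In both cases the last expression is at least $1+\frac23\delta+\frac13\delta^2$. On the other hand,
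\[
\frac{2(1-e^\delta(1-\delta))}{\delta^2}=\sum_{n\ge2}\frac{2(n-1)}{n!}\delta^{n-2}\le1+\frac23\delta+\frac13\delta^2,
\]
because the coefficients are positive, begin with $1,\frac23$, and add up to $2$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

The proof rests on two propositions. The first treats the case where $\mu$ is a point mass. It combines the method of parallel curves, used for eigenvalue estimates by Makai \cite{Ma}, with the idea of Steiner symmetrization.

\begin{proposition}\label{prop:ext}
Let $C$ be a closed unbounded convex polygon whose exterior angles add up to $T=\beta-\pi\in(0,\pi)$, and let $\Omega=\R^2\setminus C$. Then $H(\Omega)\ge c_\beta$.
\end{proposition}

\begin{proof}
In $\Omega$ the field $\nabla d$ is locally Lipschitz and $|\nabla d|=1$. Each level set $\Gamma_t=\{d=t\}$, $t>0$, is a simple curve with both ends at infinity. It consists of straight pieces parallel to the sides of $C$, where $\Delta d=0$, and circular arcs of total length $Tt$, where $\Delta d=1/t$.

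By density it suffices to prove \eqref{hardy} for continuous piecewise affine functions $u\ge0$ with compact support in $\Omega$. We may also assume that on each triangle either $u\equiv0$, or $\nabla u$ is not orthogonal to any side of $C$. To arrange this, interpolate a smooth non-negative function on a fine regular triangulation with no edge parallel to a side of $C$, and perturb the positive nodal values.

For $\lambda>0$ the set $\{u=\lambda\}$ is then a finite union of points and of segments not parallel to the sides of $C$. It meets each $\Gamma_t$ in a finite set, and it is tangent to $\Gamma_t$ for only finitely many $t$. Put
\[
E_\lambda=\{u>\lambda\},\qquad\ell(\lambda,t)=\text{length of }E_\lambda\cap\Gamma_t .
\]
With $A$ as in Lemma \ref{lem:A} and $\rho=(\xi-T)_+$, define three non-negative functions of $\xi\ge0$:
\[
g=\frac A{\sqrt{4+\rho^2}},\qquad m=\frac{2A}{4+\rho^2},\qquad k=\frac{\rho A}{4+\rho^2}.
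\]
They satisfy
\begin{equation}\label{ids}
A'=c_\beta+g^2,\qquad m^2+k^2=g^2,\qquad2m+(\xi-T)k=A .
\end{equation}
On $\{u>0\}$ define the bounded Borel function $G(x)=g\big(\ell(u(x),d(x))/d(x)\big)$. We shall show that
\begin{equation}\label{iso}
\int_{E_\lambda}\frac{c_\beta+G^2}{d^2}\,dx\le\int_{\partial E_\lambda}\frac Gd\,dS
\end{equation}
for every $\lambda>0$ that is not a nodal value of $u$. Fix such a $\lambda$, and write $\ell(t)=\ell(\lambda,t)$ and $\xi(t)=\ell(t)/t$.

On $\Gamma_t$ the function $u$ takes each positive value finitely many times. Hence the map $x\mapsto\ell(u(x),t)$ carries arclength on $E_\lambda\cap\Gamma_t$ to Lebesgue measure on $(0,\ell(t))$. By the coarea formula and \eqref{ids},
\begin{equation}\label{left}
\int_{E_\lambda}\frac{c_\beta+G^2}{d^2}\,dx=\int_0^\infty\frac1{t^2}\int_0^{\ell(t)}A'(\sigma/t)\,d\sigma\,dt=\int_0^\infty A(\xi(t))\frac{dt}t .
\end{equation}
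On $\partial E_\lambda$ let $\vartheta\in[0,\pi]$ be the angle between $\nabla d$ and the inner normal. Let $\sum_t$ denote summation over the points of $\partial E_\lambda\cap\Gamma_t$. The derivative of $d$ along $\partial E_\lambda$ has modulus $\sin\vartheta$, so
\begin{equation}\label{right}
\int_{\partial E_\lambda}\frac Gd\,dS=\int_0^\infty g(\xi(t))\sum\nolimits_t\frac1{\sin\vartheta}\,\frac{dt}t .
\end{equation}
Apply the divergence theorem in $E_\lambda$ to the fields $\varphi(d)\nabla d$, $\varphi\in C_c^\infty(0,\infty)$. This shows that $\ell\in W^{1,1}(0,\infty)$ and that, for almost every $t$,
\[
\ell'(t)=\int_{E_\lambda\cap\Gamma_t}\Delta d\,dS+\sum\nolimits_t\cot\vartheta\le T+\sum\nolimits_t\cot\vartheta .
\]
If $\ell(t)>0$, the sum has at least two terms, since both ends of $\Gamma_t$ lie outside $E_\lambda$. If $\ell(t)=0$, then $m(\xi(t))=0$. Using $g\ge m\sin\vartheta+k\cos\vartheta$ and \eqref{ids}, we obtain at $\xi=\xi(t)$
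\[
g\sum\nolimits_t\frac1{\sin\vartheta}\ge2m+k(\ell'-T)=A+k(\ell'-\xi)=A+t\,k\,\xi' .
\]
Since $\xi$ has compact support in $(0,\infty)$, we have $\int_0^\infty k(\xi)\xi'dt=0$. So \eqref{iso} follows from \eqref{left} and \eqref{right}.

Multiply \eqref{iso} by $2\lambda$ and integrate over $\lambda>0$. By the coarea formula,
\[
\int_\Omega(c_\beta+G^2)\frac{u^2}{d^2}\,dx\le\int_\Omega2|\nabla u|\frac{Gu}d\,dx\le\int_\Omega|\nabla u|^2dx+\int_\Omega G^2\frac{u^2}{d^2}\,dx .
\]
Cancelling the last term gives the result.
\end{proof}

The second proposition is our substitute for Koebe's theorem.

\begin{proposition}\label{prop:dist}
Let $1<b<2$ and let $F_q$ be as in \eqref{Fq}. Suppose that $F'=\prod_{k=1}^n(F_{q_k}')^{\mu_k}$, where $\mu_k>0$ and $\sum\mu_k=1$. Then
\[
\delta_F\ge\prod_{k=1}^n\delta_{F_{q_k}}^{\,\mu_k}\qquad\text{in }\D .
\]
\end{proposition}

\begin{proof}
The function $F$ has the form \eqref{paatero}, so it is univalent. Write $\delta_k=\delta_{F_{q_k}}$ and $D=\prod\delta_k^{\mu_k}$. Since $C_{q_k}$ is convex, $\delta_k\in C^1(\D)$ and $|\nabla\delta_k|=|F_{q_k}'|$. We claim that
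\begin{equation}\label{grad}
\Big|\sum_k\mu_k\nabla\log\delta_k\Big|\le\prod_k|\nabla\log\delta_k|^{\mu_k}\qquad\text{in }\D .
\end{equation}
At the origin $\nabla\log\delta_k=-P(q_k)/|P(q_k)|^2=2v(q_k)$, so \eqref{grad} is Lemma \ref{lem:mean}.

Any other point is $\sigma(0)$ for an automorphism $\sigma$ of $\D$. The exponents in \eqref{Fq} add up to $-2$. So, up to a similarity of the image, $F_{q_k}\circ\sigma$ again has the form \eqref{Fq}, with $e^{ip_j}$ and $e^{iq_k}$ replaced by their preimages under $\sigma$. A similarity of the image does not change $\nabla\log\delta_k$, and composition with $\sigma$ multiplies both sides of \eqref{grad} by $|\sigma'(0)|$. Thus \eqref{grad} holds everywhere.

By \eqref{grad}, $|\nabla D|\le\prod|F_{q_k}'|^{\mu_k}=|F'|$. Hence $D\circ F^{-1}$ has gradient of length at most $1$ in $\Omega=F(\D)$. By \eqref{koebe},
\[
D\le(1-|\zeta|^2)\prod_k|F_{q_k}'|^{\mu_k}=(1-|\zeta|^2)|F'|\le4\delta_F,
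\]
so $D\circ F^{-1}$ tends to $0$ at $\partial\Omega$. Integrating along the segment from a point of $\Omega$ to a nearest boundary point gives $D\le\delta_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By conformal invariance of the Dirichlet integral we must show that
\begin{equation}\label{disc}
\int_\D|\nabla u|^2dx\ge c_\beta\int_\D\frac{|F'|^2}{\delta_F^2}\,u^2dx,\qquad u\in C_c^\infty(\D).
\end{equation}
We may assume $F(0)=0$ and $F'(0)=1$. Suppose first that $b<2$ and that $\nu$ and $\mu$ have finite disjoint supports $\{p_j\}$ and $\{q_k\}$. Then $F$ is as in Proposition \ref{prop:dist}, with $a_j=(b-1)\nu(\{p_j\})$ and $\mu_k=\mu(\{q_k\})$. Therefore
\[
\frac{|F'|^2}{\delta_F^2}\le\prod_k\bigg(\frac{|F_{q_k}'|^2}{\delta_{F_{q_k}}^2}\bigg)^{\mu_k}\le\sum_k\mu_k\frac{|F_{q_k}'|^2}{\delta_{F_{q_k}}^2}.
\]
By Proposition \ref{prop:ext}, each $F_{q_k}$ satisfies \eqref{disc}. Hence so does $F$.

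In general, choose $1<b_n<b$ with $b_n\to b$, and probability measures $\nu_n,\mu_n$ with finite disjoint supports converging weakly to $\nu,\mu$. The corresponding normalized maps converge to $F$ locally uniformly. They satisfy \eqref{disc}, because $c_{\pi b_n}\ge c_\beta$. The weights in \eqref{disc} converge pointwise, and Fatou's lemma completes the proof.
\end{proof}

\section{Domains with Hardy constant $c_\beta$}\label{sec:thm2}

We shall use a simple observation. If $\operatorname{supp}u\subset\Omega_1\subset\Omega$, then $\dist(x,\partial\Omega_1)\le d(x)$ on $\Omega_1$. So inequality \eqref{hardy} for $u$ in $\Omega_1$ implies the same inequality in $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm2}, parts {\rm(i)} and {\rm(ii)}]
In (ii) the bound $H(\Omega)\ge c_\beta$ follows from \eqref{angles} and Theorem \ref{thm1}. In (i), given $u\in C_c^\infty(\Omega)$, choose a bounded open convex polygon $K_1\subset K$ containing $\operatorname{supp}u$ and the vertex. Then $\Omega_1=K_1\cap\Lambda_\beta$ is a simply connected polygon, with a slit if $\beta=2\pi$, whose only non-convex angle is $\beta$. So the bound holds in this case too.

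Conversely, near the non-convex vertex $\Omega$ coincides with a sector of angle $\beta$ and has the same distance function. Any test function for the sector can be scaled into this neighbourhood. Hence $H(\Omega)\le c_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}, part {\rm(iii)}]
Let $u\in C_c^\infty(\Omega)$. By separation and compactness there is a finite intersection $C_1\supset C$ of closed half-planes which misses $\operatorname{supp}u$, has interior points and contains no line. The recession cone of $C_1$ contains that of $C$, so the exterior angles of $C_1$ add up to at most $\beta-\pi$. Theorem \ref{thm1} for $\Omega_1=\R^2\setminus C_1$ gives $H(\Omega)\ge c_\beta$.

For the converse we use scaling, as in \cite{BT2}. Assume $0\in C$. As $\eps\downarrow0$ the sets $\eps C$ decrease to the recession cone, whose complement we may take to be $\Lambda_\beta$. A function $u\in C_c^\infty(\Lambda_\beta)$ is a test function for $\eps\Omega$ when $\eps$ is small, and the distance functions converge uniformly on its support. Since $H(\eps\Omega)=H(\Omega)$, we get $H(\Omega)\le c_\beta$.
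\end{proof}

\noindent\textbf{Remark.} Theorem \ref{thm1} is also sharp among bounded polygons with prescribed non-convex angles $\beta_j$, where $\sum(\beta_j-\pi)=\beta-\pi$. Take $C$ with exterior angles $\beta_j-\pi$ and remove it from larger and larger squares. By part (iii) the Hardy constants tend to $c_\beta$.

\section{General simply connected domains}\label{sec:thm3}

The idea behind Theorem \ref{thm3}(i) is that a rapid oscillation of the slit reduces $d$, on average, even far from the slit. The cost in the Dirichlet integral is confined to a thin layer.

\begin{proof}[Proof of Theorem \ref{thm3}, part {\rm(i)}]
Let $c=c_{2\pi}$, and let $d$ and $d_\eps$ be the distance functions of $\Omega_0=\Lambda_{2\pi}$ and $\Omega_\eps$; here $\eps$ may have either sign. Fix $0\not\equiv\chi_0\in C_c^\infty(1,2)$, and $\varrho\in C_c^\infty(-1,1)$ with $\varrho(0)=1$. For $n\ge2$ put
\[
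\chi(x)=\frac1n\chi_0(x)\sin nx,\qquad h(x,y)=\chi(x)\varrho(ny).
\]
Below, $C$ denotes constants independent of $n$ and $\eps$. The function $h$ is supported in $B=[1,2]\times[-\frac1n,\frac1n]$, and $|\nabla h|\le C$. For small $|\eps|$ the map $\Xi_\eps(x,y)=(x,y+\eps h(x,y))$ is a diffeomorphism of the plane taking $\Omega_0$ onto $\Omega_\eps$. Its Jacobian is $J_\eps=1+\eps h_y$.

Let $\psi\in H_0^1(0,2\pi)$ be the solution of \eqref{ode}, and let $\varphi\in C_c^\infty(0,\infty)$ equal $1$ on $[1,3]$. Put $u_0=\varphi(r)\psi(\theta)$ and $u_\eps=u_0\circ\Xi_\eps^{-1}\in H_0^1(\Omega_\eps)$, and consider
\[
I(\eps)=\int_{\Omega_\eps}\Big(|\nabla u_\eps|^2-c\,\frac{u_\eps^2}{d_\eps^2}\Big)dx\,dy .
\]
By \eqref{ode},
\[
I(0)=\int_0^{2\pi}\psi^2d\theta\int_0^\infty\varphi'(r)^2\,r\,dr .
\]
Logarithmic cut-offs make this as small as we wish. On $B$ and on the square $S=[1,2]^2$ the function $u_0$ does not depend on $\varphi$.

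We change variables by $\Xi_{\pm\eps}$ and average over the two signs. The Dirichlet integrand becomes
\[
J_\eps\big(\partial_xu_0-\eps h_xJ_\eps^{-1}\partial_yu_0\big)^2+J_\eps^{-1}(\partial_yu_0)^2 .
\]
Its average equals $|\nabla u_0|^2$ outside $B$ and is at most $(1+C\eps^2)|\nabla u_0|^2$ in $B$.

The weight becomes $W_\eps=J_\eps\,(d_\eps\circ\Xi_\eps)^{-2}$. For $x\le0$ we have $W_\eps\ge d^{-2}$, since the origin lies on the slit. For $x>0$ we have $d=|y|$, and measuring the distance vertically gives
\[
W_\eps\ge\frac{J_\eps}{(1+\eps\sigma)^2d^2},\qquad\sigma=\frac{h(x,y)-h(x,0)}y,\qquad|\sigma|\le C .
\]
So the average of $W_{\pm\eps}$ is at least $(1-C\eps^2)d^{-2}$ in $B$. Outside $B$ we have $J_\eps=1$, and the average is at least $d^{-2}$ by convexity.

In $S$ we use instead the point of the slit with abscissa $x+\eps y\chi'(x)$. This gives
\[
d_\eps(x,y)^2\le(y-\eps\chi(x))^2-\eps^2y^2\chi'(x)^2+C_n|\eps|^3,
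\]
where $C_n$ denotes constants depending on $n$. So in $S$ the average of $W_{\pm\eps}$ is at least $(1+\eps^2\chi'^2-C_n|\eps|^3)d^{-2}$. Altogether,
\[
\frac{I(\eps)+I(-\eps)}2\le I(0)+\eps^2\bigg[C\int_B\Big(|\nabla u_0|^2+\frac{u_0^2}{d^2}\Big)-c\int_S\chi'^2\frac{u_0^2}{d^2}\bigg]+C_n|\eps|^3,
\]
with constants independent of $\varphi$.

As $n\to\infty$ the integral over $B$ tends to $0$, because $\psi\in H_0^1(0,2\pi)$. The integral over $S$ tends to $\frac12\int_S\chi_0^2u_0^2/d^2>0$. Fix $n$ such that the bracket is negative. For each small $\eps>0$ we can then choose $\varphi$ such that $I(\eps)+I(-\eps)<0$. Inequality \eqref{hardy} extends to $H_0^1$ by Fatou's lemma, so one of $\Omega_{\pm\eps}$ has Hardy constant less than $c$. These two domains are mirror images, so both do.
\end{proof}

For part (ii) we correct the supersolution behind Ancona's bound by a term involving the Schwarzian derivative. We use the area theorem \cite{Du}: if $z+\sum_{n\ge0}g_nz^{-n}$ is univalent in $|z|>1$, then $\sum n|g_n|^2\le1$.

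\begin{proof}[Proof of Theorem \ref{thm3}, part {\rm(ii)}]
Let $F:\D\to\Omega$ be conformal, with Schwarzian derivative $S_F$. Let $\mathcal P$ be a Poisson kernel of $\D$, and put
\[
Y=\tfrac1{36}(1-|\zeta|^2)^4|S_F|^2,\qquad\phi=\mathcal P^{1/2}e^{Y/400}.
\]
By the supersolution criterion (see \cite[Proposition 1]{BT2}), the bound $H(\Omega)\ge1.03/16>0.064$ will follow from
\begin{equation}\label{super}
-\frac{\Delta\phi}\phi\ge\frac{1.03}{16}\,\frac{|F'|^2}{\delta_F^2}.
\end{equation}
Composing with an automorphism of $\D$ preserves the form of $Y$ and takes $\mathcal P$ to a multiple of a Poisson kernel. So it suffices to prove \eqref{super} at $\zeta=0$, with $F(0)=0$ and $F'(0)=1$.

Write $g(z)=1/F(1/z)=z+g_0+g_1z^{-1}+g_2z^{-2}+\cdots$. Then $S_F(\zeta)=-6(g_1+4g_2\zeta+\cdots)$, so at the origin
\[
|\nabla Y|=8|g_1g_2|,\qquad\Delta Y=64|g_2|^2-16|g_1|^2,\qquad|\nabla\log\mathcal P|=2,\qquad\Delta\log\mathcal P=-4 .
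\]
Since $|g_1|\le1$, we obtain
\begin{equation}\label{phi}
-\frac{\Delta\phi}\phi\ge2-\frac{\Delta Y}{400}-\Big(1+\frac{|\nabla Y|}{400}\Big)^2\ge1+\frac{4|g_1|^2-4|g_2|-16.04\,|g_2|^2}{100}.
\end{equation}

Let $P\in\partial\Omega$ be a point nearest to $0$. The function $g$ omits $0$ and $1/P$; let $a$ be one of these two points that is farthest from $g_0$. The square-root transform
\[
\sqrt{g(z^2)-a}=z+e_1z^{-1}+e_3z^{-3}+e_5z^{-5}+\cdots
\]
is univalent in $|z|>1$, and
\[
g_0-a=2e_1,\qquad g_1=e_1^2+2e_3,\qquad g_2=2e_5+2e_1e_3 .
\]
By the area theorem we may write $|e_1|^2=1-t^2$, where $t\ge0$ and $3|e_3|^2+5|e_5|^2\le t^2$. The choice of $a$ gives $1/|P|\le4|e_1|$, that is,
\begin{equation}\label{dd}
\delta_F(0)^{-2}\le16(1-t^2).
\end{equation}
Moreover $|g_1|^2\ge2|g_1|-1\ge1-2t^2-4|e_3|$ and $|g_2|\le2|e_3|+2|e_5|$. By the Cauchy--Schwarz inequality, $|g_2|^2\le\frac{32}{15}t^2$ and $24|e_3|+8|e_5|\le14.4\,t$. Hence \eqref{phi} yields
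\[
-\frac{\Delta\phi}\phi\ge1.04-0.144\,t-0.43\,t^2\ge1.03\,(1-t^2),
\]
since $0.01-0.144\,t+0.6\,t^2$ has negative discriminant. Together with \eqref{dd} this proves \eqref{super}.
\end{proof}

\end{document}
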